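# Multiple points of curvilinear maps via Hankel determinants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f\colon X\to Y$ be a finite curvilinear map of codimension one. Let $N_r\subset Y$ be defined by the $(r-1)$-th Fitting ideal of $f_*\mathcal O_X$, and let $M_r$ be its preimage. Kleiman, Lipman, and Ulrich proved that, in the expected codimensions, these schemes are perfect and $f_*[M_r]=r[N_r]$. For a local complete intersection $f$, they also proved that $\operatorname{Hilb}^r_f$ is the blowup of $N_r$ along $N_{r+1}$, that its conductor is the ideal of $N_{r+1}$, and that this ideal is locally self-linked. We give a short proof of these results, and of their analogues on $X$, in the original generality. Locally $X$ is defined by two polynomials $p,q$ in one variable, and we work with the Hankel matrix of $q/p$. One determinant identity yields the blowup, and Cramer's rule yields the conductor.

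## 1. Introduction

**(1.1) Overview.** Let $f\colon X\to Y$ be a finite map of locally Noetherian schemes. The Fitting ideal $\operatorname{Fitt}_{r-1}(f_*\mathcal O_X)$ defines the scheme $N_r$ of points of $Y$ whose fiber has length at least $r$. Put $M_r:=f^{-1}N_r$. The Hilbert scheme $\operatorname{Hilb}^r_f$ parametrizes the subschemes of length $r$ in the fibers, and it carries a universal subscheme $\operatorname{Univ}^r_f$.

The main theorem of Kleiman, Lipman, and Ulrich describes these four schemes when $f$ is curvilinear of codimension one. It consists of the five statements [13, (3.5), (3.11), (4.2), (4.3), (4.4)]. The first two are Theorems (3.1) and (3.3) below, and the other three make up Theorem (4.2).

Here is the idea behind Theorem (4.2). Locally, $Y=\operatorname{Spec}R$ and $X=\operatorname{Spec}R[t]/(p,q)$, with $p$ monic of degree $n$. Let $A$ be the ring of $N_r$, let $J\subset A$ be the ideal of $N_{r+1}$, and let $H$ be the ring of $\operatorname{Hilb}^r_f$. Let $c_i$ be the coefficient of $t^{-i-1}$ in $q/p$. Then $J$ is generated by the minors of size $n-r$ of the Hankel matrix $(c_{i+j})$.

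Over $H$, a factor of degree $r$ cancels from $q/p$. The remaining denominator $\tilde p$ gives a linear recurrence for the $c_i$, and we use this recurrence twice. First, it shows that
$$J=\Delta H\quad\text{where}\quad\Delta:=\det(c_{i+j})_{0\le i,j<n-r}.\tag{1.1.1}$$
Here the left side is $J$ itself, not just its extension to $H$. So $\operatorname{Spec}H$ is the blowup, and $J$ lies in the conductor. Second, if $c$ lies in the conductor, then $c\tilde p$ is a recurrence with coefficients in $A$. Cramer's rule forces these coefficients, one of which is $c$, into $J$.

**(1.2) Earlier work.** In [13], the conductor is computed by proving a linkage formula for a generic matrix and then specializing it. This step occupies Section 5 there. It requires a theory of strongly perfect ideals, built on results of Huneke and of Avramov and Herzog about Koszul homology. Here it is replaced by Lemmas (2.5)(2) and (4.3), which also make a separate construction of the blowup isomorphism unnecessary. Nor do we need Roberts's intersection theorem, or the theory of residual and iteration schemes in [11] and [12]. No result of [13] is assumed.

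Several of our ingredients are old. Lemma (2.4) is due to Gruson and Peskine [9, Lem. 1.3]; see also Mond and Pellikaan [18, 5.2]. We include a short proof. Gruson and Peskine also studied Hankel minors, and obtained cases of the cycle and blowup formulas [9, 2.3, 2.6, 2.7]. From [13] we keep the exact sequence (3.2.1) and the idea of its proof, the induction in (4.4)(4), and the closing manipulation of fractional ideals. The derived pair of (3.4) is Kleiman's iteration [11], written with divided differences as in Marar and Mond [16].

Symmetric presentation matrices have served related purposes. For $r=1$, Kleiman and Ulrich [14, (2.5)] derived self-linkage from them. For complex map germs, Altıntaş and Mond [1] showed that their principal submatrices present the successive iteration maps.

The link between Hankel determinants and cancellation in $q/p$ goes back to Jacobi and Kronecker; see [7, Ch. XV]. The spanning argument in (4.3) proves a weak form of a theorem of Laksov and Thorup [15], which identifies exterior powers of $R[t]/(p)$ with factorization algebras. Hankel determinants produce a conductor element in a similar way, in an unrelated setting, in [19, §7.2].

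**(1.3) Hypotheses and tools.** All rings are Noetherian, and all schemes are locally Noetherian. Our terminology is that of [13], except that we count conditions on an empty scheme as satisfied.

The map $f$ is *curvilinear* if $\dim_{k(x)}\Omega^1_f(x)\le1$ for all $x\in X$. It is *locally of codimension $s$* if $\dim\mathcal O_{X,x}=\dim\mathcal O_{Y,fx}-s$ for all $x$. It is *locally of flat dimension $s$* if each $\mathcal O_{X,x}$ has flat dimension exactly $s$ over $\mathcal O_{Y,fx}$.

The map is a *local complete intersection* if, locally, $X$ is regularly embedded in a smooth $Y$-scheme. This property is independent of the embedding, and may be tested after a faithfully flat base change [2, VIII 1]. It implies that $f$ is *Gorenstein*: $f$ has finite flat dimension, and $f^!\mathcal O_Y$ is a shifted invertible sheaf [10, III 7.3].

A scheme satisfies $(\mathrm S_r)$ if each of its local rings has depth at least $\min(r,\dim)$.

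A finite module $E$ is *perfect of grade $s$* if its projective dimension is at most $s$ and its annihilator has grade at least $s$. The unit ideal has infinite grade. This class of modules is closed under extensions and direct summands. By the Auslander–Buchsbaum formula, the ring has depth $s$ at each associated prime of $E$. Hence every ideal of grade greater than $s$ contains a nonzerodivisor on $E$.

We use three classical facts about determinants, all of which are used in [13] too. Let $\phi\colon R^n\to R^m$ be a matrix with $1\le m\le n$. Let $\mathfrak a$ be its ideal of maximal minors, and put $e:=n-m+1$.

**(D1)** *If $R$ is local and $\mathfrak a\ne R$, then $\dim R\le\dim R/\mathfrak a+e$.* This is the bound $\operatorname{ht}\mathfrak a\le e$ of [4, (2.1)], applied modulo a lifted system of parameters of $R/\mathfrak a$.

**(D2)** *If $\operatorname{grade}\mathfrak a\ge e$, then $R/\mathfrak a$ and $\operatorname{Cok}\phi$ are perfect of grade $e$, and $\operatorname{Ker}\phi\subset\mathfrak aR^n$.* Indeed, the Eagon–Northcott and Buchsbaum–Rim complexes resolve the two modules, and the second differential of the latter has entries in $\mathfrak a$ [6, Thm. A2.10].

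**(D3)** *If, in addition, $R$ is local and $R/\mathfrak a$ has finite length, then $\ell(\operatorname{Cok}\phi)=\ell(R/\mathfrak a)$.* See [5, 2.4, 4.3, 4.5] or [3, 2.10].

## 2. Curvilinear maps

**Definition (2.1)** Call a flat local homomorphism $O\to R$ an *enlargement* if its closed fiber is Artinian. An enlargement preserves dimension, depth, grade, and projective dimension, and multiplies all lengths by a fixed positive integer. If $C$ is a finite $O$-algebra, then the local rings of $C\otimes R$ at its maximal ideals are enlargements of those of $C$, and each of the latter occurs.

Let $f\colon X\to Y$ be finite, and let $y\in Y$. By [8, $0_{\mathrm{III}}$ (10.3.1)], there is an enlargement $\mathcal O_{Y,y}\to R$ such that $R$ is complete with algebraically closed residue field $k$. Call the $R$-algebra $B:=(f_*\mathcal O_X)_y\otimes R$ a *chart* of $f$ at $y$. It is a product of local rings.

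**Proposition (2.2)** *Let $B$ be a chart of a finite curvilinear map $f$.*

(1) *Then $B=R[t]/I$, where $I$ contains a monic polynomial $p$ of degree $n:=\dim_k(B\otimes k)$.*

(2) *If $f$ is locally of flat dimension $1$, then $B$ is a perfect $R$-module of grade $1$.*

(3) *If $f$ is a local complete intersection and is locally of codimension $1$, then $I=(p,q)$, where $q$ is a nonzerodivisor on $R[t]/(p)$. So again $B$ is perfect of grade $1$.*

**Proof.** (1) The cotangent space of each local factor of $B\otimes k$ is a fiber of $\Omega^1_{B/R}$, so has dimension at most $1$. Hence the factor is isomorphic to $k[t]/(t-\alpha)^d$ for some $d$ and any $\alpha\in k$. Choose distinct $\alpha$ for the different factors. Then $k[t]$ maps onto $B\otimes k$ by the Chinese remainder theorem. Lift the image of $t$ to $\xi\in B$. By Nakayama's lemma, $1,\xi,\dots,\xi^{n-1}$ span $B$, and (1) follows.

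(2) The $\mathcal O_{Y,y}$-module $E:=(f_*\mathcal O_X)_y$ has flat dimension, hence projective dimension, at most $1$. Let $\mathfrak q$ be an associated prime of $\mathcal O_{Y,y}$. Then $E_{\mathfrak q}$ is free by the Auslander–Buchsbaum formula. Since $f$ is flat at no point, $E_{\mathfrak q}=0$. So a nonzerodivisor kills $E$. Thus $E$ is perfect of grade $1$, and so is $B$.

(3) Let $\mathfrak n$ be a maximal ideal of $R[t]$ containing $p$. It lies over the maximal ideal of $R$, and it contains $I$ because $Ik[t]=pk[t]$. The ideal $I_{\mathfrak n}$ is generated by a regular sequence, whose length is
$$\dim R[t]_{\mathfrak n}-\dim B_{\mathfrak n}=(\dim R+1)-(\dim R-1)=2.$$
Moreover, $p$ is a minimal generator of $I_{\mathfrak n}$, since it generates the nonzero ideal $Ik[t]_{\mathfrak n}$. So we may start the sequence with $p$. Thus $I/(p)$ is an invertible ideal of the semilocal ring $R[t]/(p)$, and is therefore generated by a nonzerodivisor. ∎

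**Definition (2.3)** Let $R$ be any ring, and let $B=R[t]/I$, where $I$ contains a monic polynomial $p$ of degree $n$. Write $F_s$ or $F_s(B)$ for the $s$-th Fitting ideal of the $R$-module $B$. Thus $F_{-1}=0$, and $F_s=R$ for $s\ge n$.

For the rest of this section, assume that the $R$-module $I/(p)$ has $n$ generators $u_0,\dots,u_{n-1}$. This holds if $R$ is local and $B$ is perfect of grade $1$, for then $I/(p)$ is free of rank $n$. It also holds if $I=(p,q)$. In that case we call $(p,q)$ a *pair*, take $u_j:=t^jq$, and also write $F_s(p,q)$ for $F_s$.

For $a\in R[t]$, let $\tau(a)$ be the coefficient of $t^{-1}$ in $a/p\in R((t^{-1}))$. Then $\tau$ kills the ideal $(p)$ and the monomials $1,\dots,t^{n-2}$, while $\tau(t^{n-1})=1$. So $a\mapsto(\tau(t^ia))_{0\le i<n}$ is an isomorphism $R[t]/(p)\to R^n$. Hence $B$ is presented by the matrix
$$\psi:=\bigl(\tau(t^iu_j)\bigr)_{0\le i,j<n}.$$
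Let $\psi_m$ consist of its first $m$ rows. By multilinearity, $F_{n-m}$ is generated by the determinants
$$\det\bigl(\tau(a_ib_j)\bigr)_{0\le i,j<m}\quad\text{with }a_i\in R[t]\text{ and }b_j\in I.\tag{2.3.1}$$

For a pair, let $\lambda(a):=\tau(aq)$ be the coefficient of $t^{-1}$ in $aq/p$. Then $\psi$ is the Hankel matrix $(\lambda(t^{i+j}))$, and $F_{n-m}$ is generated by the determinants
$$\det\bigl(\lambda(a_ib_j)\bigr)_{0\le i,j<m}\quad\text{with }a_i,b_j\in R[t].\tag{2.3.2}$$

**Lemma (2.4)** (Gruson–Peskine) *For $1\le m\le n$, the maximal minors of $\psi_m$ generate $F_{n-m}$.*

**Proof.** Define an $R$-linear form $\tau^{\otimes m}$ on $R[t_0,\dots,t_{m-1}]$ by $\prod_j t_j^{e_j}\mapsto\prod_j\tau(t^{e_j})$. Expanding the determinant gives
$$\det\bigl(\tau(a_ib_j)\bigr)=\tau^{\otimes m}\Bigl(\det\bigl(a_i(t_j)\bigr)\prod\nolimits_jb_j(t_j)\Bigr).$$
The alternant $\det(a_i(t_j))$ is divisible by the Vandermonde determinant $\det(t_j^i)$. Write the quotient as $\sum_{\mathbf e}\gamma_{\mathbf e}\prod_jt_j^{e_j}$, with $\gamma_{\mathbf e}\in R$. The same formula, read backward, now gives
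$$\det\bigl(\tau(a_ib_j)\bigr)=\sum\nolimits_{\mathbf e}\gamma_{\mathbf e}\det\bigl(\tau(t^i\cdot t^{e_j}b_j)\bigr).$$
Since $t^{e_j}b_j\in I$, each column on the right is a linear combination of the columns of $\psi_m$. ∎

**Lemma (2.5)** *Let $0\le s<n$, and put $m:=n-s$. Assume $\operatorname{grade}F_s\ge s+1$, and let $v\in R^n$.*

(1) *If $\psi_mv\in F_sR^m$, then $\psi v\in F_sR^n$.*

(2) *If $s\ge1$ and $\psi_mv\in F_{s-1}R^m$, then $v\in F_sR^n$.*

**Proof.** For $1\le l\le n$, every vector in $F_{n-l}R^l$ has the form $\psi_lv'$, where
$$v'\in F_{n-l+1}R^n\quad\text{and}\quad\psi v'\in F_{n-l}R^n.$$
Indeed, by (2.4) it is enough to treat $\det C$ times the $i$-th basis vector, where $C$ is an $l$ by $l$ submatrix of $\psi_l$. Take for $v'$ the $i$-th column of the adjugate of $C$, padded with zeros. Its nonzero entries are, up to sign, minors of size $l-1$. Each entry of $\psi v'$ is the determinant of $C$ with its $i$-th row replaced by the corresponding part of a row of $\psi$. So $v'$ is as required.

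In (1), apply this remark to $\psi_mv$, with $l=m$. Then $\psi v'\in F_sR^n$. In (2), apply it to $\psi_mv$ with a zero appended, and with $l=m+1$. Then $v'\in F_sR^n$. In both cases $v-v'$ lies in $\operatorname{Ker}\psi_m$, which is contained in $F_sR^n$ by (2.4) and (D2). Both assertions follow. ∎

## 3. The multiple-point schemes

**Theorem (3.1)** *Let $f\colon X\to Y$ be finite, curvilinear, and locally of flat dimension $1$, and let $r\ge1$. Then no component of $N_r$ has codimension greater than $r$.*

*Suppose that all of them have codimension $r$, and that $Y$ satisfies $(\mathrm S_r)$. Then $\mathcal O_{N_r}$ and $f_*\mathcal O_{M_r}$ are perfect of grade $r$ over $\mathcal O_Y$. The components of $M_r$ have codimension $r-1$, their images are components of $N_r$, and*
$$f_*[M_r]=r[N_r].$$

**Proof.** The first assertion follows from (2.2), (2.4), and (D1), applied in a chart at a generic point of $N_r$. Under the further hypotheses, $Y$ has depth at least $r$ at every point of $N_r$. So $\operatorname{grade}F_{r-1}\ge r$ in every chart, and part (1) of the next lemma yields the perfection.

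Let $x$ be a generic point of $M_r$. Take a chart $B$ at $fx$, and a local factor $B'$ that enlarges $\mathcal O_{X,x}$. Then $B'/F_{r-1}B'$ has finite length, so $\dim R\le r$ by part (2) of the lemma. Hence $fx$ is a generic point of $N_r$, and $R$ is Cohen–Macaulay of dimension $r$. Since $B'$ is perfect of grade $1$ over $R$, it has dimension $r-1$. Finally, the length formula in the lemma equates the coefficients of the two cycles at each generic point of $N_r$. ∎

**Lemma (3.2)** *Let $R$ be local, and let $B=R[t]/I$ be finite and perfect of grade $1$ over $R$. Let $r\ge1$, and put $F:=F_{r-1}$.*

(1) *If $\operatorname{grade}F\ge r$, then $R/F$ and $B/FB$ are perfect of grade $r$. If also $R/F$ has finite length, then $\ell_R(B/FB)=r\,\ell_R(R/F)$.*

(2) *Suppose $F\ne R$ and $B=B'\times B''$, where $B'\ne0$ and $B'/FB'$ has finite length. Then $\dim R\le r$.*

**Proof.** (1) We may assume $r\le n$. Put $m:=n-r+1$. The quotient of $B=\operatorname{Cok}\psi$ by the images of the last $r-1$ basis vectors is $\operatorname{Cok}\psi_m$, and $F$ kills this quotient by (2.4). So there is a sequence
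$$0\to(R/F)^{r-1}\to B/FB\to\operatorname{Cok}\psi_m\to0,\tag{3.2.1}$$
which is exact in the middle and on the right. Exactness on the left is just (2.5)(1) with $s=r-1$. Now apply (D2) and (D3) to $\psi_m$.

(2) Both $B'$ and $B''$ satisfy the hypotheses on $B$. The closed fiber of $B$ has length at least $r$. So we can write $r=r'+r''$, with $r'\ge1$ and $r''\ge0$, in such a way that the closed fibers of $B'$ and $B''$ have lengths at least $r'$ and $r''$. Then the ideal
$$\mathfrak b:=F_{r'-1}(B')+F_{r''-1}(B'')$$
is proper. At any prime containing $\mathfrak b$, the fiber of $B'$ is nonzero, and that of $B$ has length at least $r$. Such a prime lies in the support of $B'/FB'$, so it is maximal. Thus $\dim R/\mathfrak b=0$. By (2.4), we may apply (D1) to the two summands of $\mathfrak b$ in turn, omitting the second if $r''=0$. We get $\dim R\le r'+r''$. ∎

**Theorem (3.3)** *Let $f\colon X\to Y$ be finite, curvilinear, a local complete intersection, and locally of codimension $1$. Let $r\ge2$. Then no component of $M_r$ has codimension greater than $r-1$ in $X$. If all of them have codimension $r-1$, and if $Y$ satisfies $(\mathrm S_r)$, then $\mathcal O_{M_r}$ is perfect of grade $r-1$ over $\mathcal O_X$.*

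**Proof.** Let $B'$ be a local factor of a chart $R[t]/(p,q)$. By the next lemma and (2.4), the ideal $F_{r-1}B'$, if proper, is generated by the maximal minors of an $n-r+1$ by $n-1$ matrix. So (D1) gives the bound. Since $B'$ is perfect of grade $1$ over $R$, we have $\operatorname{depth}B'=\operatorname{depth}R-1$. Hence $X$ satisfies $(\mathrm S_{r-1})$ if $Y$ satisfies $(\mathrm S_r)$, and then (D2) gives the perfection. ∎

**Lemma (3.4)** *Let $(p,q)$ be a pair over $R$ with $n\ge1$, and let $\xi$ be the class of $t$ in $B=R[t]/(p,q)$. Define the* derived pair *$(p_1,q_1)$ over $B$ by*
$$p=(t-\xi)p_1\quad\text{and}\quad q=(t-\xi)q_1.$$
*Then $F_{s-1}(p_1,q_1)=F_sB$ for all $s\ge0$. If $\operatorname{grade}F_0\ge1$, then $\operatorname{grade}F_sB\ge\operatorname{grade}F_s-1$.*

**Proof.** We have $q_1/p_1=q/p$ and $\deg p_1=n-1$. So, for $0<s<n$, both ideals are generated by the determinants (2.3.2) of size $n-s$. For $s=0$ both vanish, and for $s\ge n$ both are $B$.

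The ideal $F_0$ is generated by the determinant of multiplication by $q$ on $R[t]/(p)$. So, if $\operatorname{grade}F_0\ge1$, there is an exact sequence $0\to R^n\to R^n\to B\to0$. The inequality follows from it. ∎

## 4. The Hilbert scheme

**Definition (4.1)** Let $(p,q)$ be a pair over $R$, put $B:=R[t]/(p,q)$, and let $s\ge0$. Adjoin to $R$ the $s$ coefficients of a generic monic polynomial $g$ of degree $s$. Then kill the $2s$ coefficients of the remainders of $p$ and $q$ on division by $g$. Call the resulting algebra $H_s$ or $H_s(p,q)$.

A subscheme of the affine line that is finite and locally free of degree $s$ over the base is defined by a unique monic polynomial of degree $s$, the characteristic polynomial of $t$. Hence $\operatorname{Spec}H_s$ is the $s$-th Hilbert scheme of $B$ over $R$, and $\operatorname{Spec}H_s[t]/(g)$ is its universal subscheme. For $s\ge1$, there is an isomorphism of $B$-algebras,
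$$H_s[t]/(g)=H_{s-1}(p_1,q_1).\tag{4.1.1}$$
Indeed, over any $B$-algebra, the monic common divisors of $p,q$ that vanish at $\xi$ are exactly the products $(t-\xi)g_1$, where $g_1$ is a monic common divisor of $p_1,q_1$.

Call the pair *$s$-good* if $\operatorname{grade}F_i\ge i+1$ for $0\le i\le s$. This condition survives localization. If it holds and $s\ge1$, then the derived pair is $(s-1)$-good by (3.4).

**Theorem (4.2)** *Let $f\colon X\to Y$ be finite, curvilinear, a local complete intersection, and locally of codimension $1$. Let $r\ge1$. Suppose that $Y$ satisfies $(\mathrm S_{r+1})$, and that $N_i$ has pure codimension $i$ for $1\le i\le r+1$. Let $(\pi\colon T\to Z,\ V,\ W,\ s)$ stand for either of*
$$(h\colon\operatorname{Hilb}^r_f\to Y,\ N_r,\ N_{r+1},\ r)\quad\text{and}\quad(h_1\colon\operatorname{Univ}^r_f\to X,\ M_r,\ M_{r+1},\ r-1),$$
*where $h$ and $h_1$ are the structure maps. Let $\mathcal J$ be the ideal of $W$ in $V$.*

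(1) *The map $\pi$ is finite, locally of codimension $s$, and locally of flat dimension $s$. It is a local complete intersection, hence Gorenstein.*

(2) *The preimage $\pi^{-1}W$ is a Cartier divisor, and $\pi_*[\pi^{-1}W]=(s+1)[W]$.*

(3) *The map $\pi$ factors through a birational map $T\to V$, which is the blowup of $V$ along $W$.*

(4) *Let $s\ge1$. Then $\mathcal J$ is the conductor of $T\to V$, and $\pi_*\mathcal O_T=\mathcal Hom(\mathcal J,\mathcal O_V)$. Moreover, $\mathcal J$ is locally self-linked: locally on $V$, some section $\delta$ of $\mathcal J$ generates $\mathcal J\mathcal O_T$, and every such $\delta$ satisfies $\mathcal J=\delta\mathcal O_V:\mathcal J$.*

**Proof.** For each $z\in Z$, there are an enlargement $\mathcal O_{Z,z}\to R$ and an $s$-good pair over $R$ such that $T$, $V$, and $W$ pull back to the spectra of $H_s$, $R/F_{s-1}$, and $R/F_s$. For $h$, take a chart and use (2.2)(3); the pair is $r$-good by the hypotheses on $Y$ and the $N_i$. For $h_1$, take the derived pair over a local factor of a chart, and use (3.4) and (4.1.1). So Lemma (4.4) below applies, and its conclusions descend to $Z$ by faithful flatness.

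The map $\pi$ is proper. By (4.4)(1), it is finite, a local complete intersection, and locally of codimension $s$, and $\pi_*\mathcal O_T$ is perfect of grade $s$. Let $w\in T$ lie over $z$. Then $\mathcal O_{T,w}$ has flat dimension at most $s$ over $\mathcal O_{Z,z}$, and it is killed by an $\mathcal O_{Z,z}$-regular sequence $\mathbf a$ of length $s$. The Koszul complex gives $\operatorname{Tor}_s(\mathcal O_{T,w},\mathcal O_{Z,z}/(\mathbf a))=\mathcal O_{T,w}$. So the flat dimension is exactly $s$, and (1) holds.

By (4.4)(2), $\pi$ factors through $V$, the map $\mathcal O_V\to\pi_*\mathcal O_T$ is injective, and $\mathcal J$ is an invertible ideal of $\pi_*\mathcal O_T$. In particular, $\pi^{-1}W$ is a Cartier divisor. If $w$ is a generic point of this divisor, then $\dim\mathcal O_{Z,\pi w}=s+1$ by (1). The ideal of $W$ in $Z$ has grade at least $s+1$, so $\pi w$ is a generic point of $W$. Now (4.4)(4) yields (2).

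The Rees algebras of $\mathcal J$ over $\mathcal O_V$ and over $\pi_*\mathcal O_T$ agree in positive degrees, so they have the same Proj. The first Proj is the blowup, and the second is $T$ because $\mathcal J$ is invertible there. The stalks of $\pi_*\mathcal O_T$ are semilocal. So, locally on $V$, we have $\mathcal J=\delta\,\pi_*\mathcal O_T$ for some section $\delta$ of $\mathcal J$, and any such $\delta$ is a nonzerodivisor on $\pi_*\mathcal O_T$. Hence the blowup is birational, and (3) holds.

Let $s\ge1$. The conductor is the annihilator of $\pi_*\mathcal O_T/\mathcal O_V$, and it is $\mathcal J$ by (4.4)(3). Write $J\subset A\subset H$ for the stalks of $\mathcal J\subset\mathcal O_V\subset\pi_*\mathcal O_T$ at a point, and take any $\delta$ with $J=\delta H$. Then $H$ lies in the total quotient ring $K$ of $A$, and
$$\operatorname{Hom}_A(J,A)=A:_KJ=\delta^{-1}(A:_KH)=\delta^{-1}J=H.$$
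Likewise, $\delta A:_AJ=A:_AH=J$. Thus (4) holds. ∎

**Lemma (4.3)** *Let $(p,q)$ be any pair over a ring $R$, and let $0\le s\le n$. Put $m:=n-s$, $H:=H_s$, and $\Delta:=\det(\lambda(t^{i+j}))_{0\le i,j<m}$. Then the map $R\to H$ carries $F_s$ onto $\Delta H$.*

**Proof.** In $H[t]$, write $p=g\tilde p$ and $q=g\tilde q$; so $\tilde p$ is monic of degree $m$. Extend $\lambda$ linearly to $H[t]$. Since $q/p=\tilde q/\tilde p$, we have
$$\lambda(a\tilde p)=0\quad\text{for all }a\in H[t].\tag{4.3.1}$$
So $(a,b)\mapsto\lambda(ab)$ is a bilinear form on the free $H$-module $H[t]/(\tilde p)$. Its determinant in the basis $1,t,\dots,t^{m-1}$ is $\Delta$. Given an $m$-tuple $\mathbf a$ of polynomials, let $[\mathbf a]\in H$ be the determinant of their coordinates in this basis. Then, in $H$,
$$\det\bigl(\lambda(a_ib_j)\bigr)=[\mathbf a]\,[\mathbf b]\,\Delta.$$
Let $L$ be the $R$-submodule of $H$ spanned by the $[\mathbf a]$ with $\mathbf a\in R[t]^m$. It contains $1$. By (2.3.2), the image of $F_s$ lies between $\Delta L$ and $\Delta H$. So it remains to prove that $L=H$.

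The characteristic polynomial of $t$ on $H[t]/(\tilde p)$ is $\tilde p$. Hence, with $z$ a new variable,
$$\bigl[(z-t)a_0,\dots,(z-t)a_{m-1}\bigr]=\tilde p(z)\,[\mathbf a].$$
If $\mathbf a\in R[t]^m$, then the left side has its coefficients in $L$ by multilinearity. So $L$ is stable under multiplication by the coefficients of $\tilde p$. These coefficients generate the $R$-algebra $H$, because $g$ is obtained on dividing $p$ by $\tilde p$. Therefore $L=H$. ∎

**Lemma (4.4)** *Let $(p,q)$ be an $s$-good pair over a local ring $R$. Put $H:=H_s$, $A:=R/F_{s-1}$, and $J:=F_sA$.*

(1) *The $R$-algebra $H$ is finite, a local complete intersection, and perfect of grade $s$. At each of its maximal ideals, it has dimension $\dim R-s$.*

(2) *The map $R\to H$ induces an inclusion $A\subset H$, and $J$ is an ideal of $H$ generated by a nonzerodivisor.*

(3) *If $s\ge1$, then $J=\{c\in A\mid cH\subset A\}$.*

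(4) *If $R/F_s$ has finite length, then $\ell_R(H/F_sH)=(s+1)\,\ell_R(R/F_s)$.*

**Proof.** If $s>n$, then $A=H=0$. So assume $s\le n$, and keep the notation of (4.3).

(1) Define an algebra $S$ in the same way as $H$, but kill only the remainder of $p$. The coefficients of a monic divisor of $p$ are integral over $R$, so $S$ is finite. Thus the $s$ equations of $S$ cut out a finite scheme in each fiber of $\mathbf A^s_R$, and so form a regular sequence on the fiber at each of their zeros. By the local criterion of flatness [17, Cor. to Thm. 22.5], $S$ is a flat local complete intersection over $R$. In particular, it is a free $R$-module.

The $H$-module $B\otimes H$ has the quotient $H[t]/(g)$, which is free of rank $s$. Hence $F_{s-1}H=0$. So the kernel of $S\to H$ contains $F_{s-1}S$, and has grade at least $s$. This kernel has $s$ generators, the coefficients of the remainder of $q$. They therefore form a regular sequence at each maximal ideal containing them, and their Koszul complex is an $R$-free resolution of $H$ of length $s$. Assertion (1) follows.

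(2) The module $A$ is perfect of grade $s$ too, by (3.2)(1) if $s\ge1$, and trivially if $s=0$. Since $\operatorname{grade}F_s>s$, some $d\in F_s$ is a nonzerodivisor on $A\oplus H$. Over $A_d$, the ideal $F_{s-1}$ becomes zero and $F_s$ becomes the unit ideal. So $B\otimes A_d$ is locally free of rank $s$. Its $s$-th Hilbert scheme is therefore the base; that is, $A_d=H_d$. Hence $A\to H$ is injective. Now (4.3) says that $J=\Delta H$. Finally, $\Delta$ divides $d$ in $H$, so it is a nonzerodivisor.

(3) By (2), $JH\subset A$. For the converse, we may assume $s<n$, as otherwise $J=A$. Suppose $cH\subset A$. Then $c\tilde p$ has its coefficients in $A$. Lift it to a polynomial $\sum_{j\le m}v_jt^j$ in $R[t]$, and pad the coefficients with zeros to get a vector $v\in R^n$; this is possible because $m<n$. The $i$-th entry of $\psi_mv$ is $\sum_j\lambda(t^{i+j})v_j$. Its image in $H$ is $c\lambda(t^i\tilde p)$, which is zero by (4.3.1). Since $A\subset H$, we get $\psi_mv\in F_{s-1}R^m$. So $v\in F_sR^n$ by (2.5)(2). But $v_m$ lifts $c$, because $\tilde p$ is monic. Thus $c\in J$.

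(4) Use induction on $s$. If $s=0$, then $H=R$. Let $s\ge1$, and put $U:=H[t]/(g)$. Then
$$s\,\ell_R(H/F_sH)=\ell_R(U/F_sU)=s\,\ell_R(B/F_sB)=s(s+1)\,\ell_R(R/F_s).$$
The first equality holds because $U$ is free of rank $s$ over $H$. For the second, use (4.1.1) and (3.4), apply the induction hypothesis to the derived pair at each maximal ideal of $B$, and sum with the residue degrees as weights. The third is (3.2)(1) with $r=s+1$. Dividing by $s$ completes the proof. ∎

**Remark (4.5)** Let $f$ be a finite curvilinear map between smooth varieties of dimensions $d-1$ and $d$. Then $f$ is a local complete intersection, locally of codimension $1$, and locally of flat dimension $1$, and $Y$ satisfies every $(\mathrm S_r)$. By (3.1) and (3.3), all components of $M_r$ and $N_r$ have dimension at least $d-r$. Since $M_r\to N_r$ is finite and surjective, one scheme has pure dimension $d-r$ exactly when the other does. Over a regular ring, perfect modules are Cohen–Macaulay and local complete intersections are Gorenstein. So Theorems (3.1), (3.3), and (4.2) contain the version for varieties stated in the abstract of [13].
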